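# A sharper projection bound and the length of non-classical MSRD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q=q^m$, and consider an $\mathbb F_Q$-linear maximum sum-rank distance (MSRD) code of length $N$ and dimension $k\ge3$ that has a block of length at least two. Astore and Zullo gave the bound $N\le Q+k-q$. We prove $N\le Q/2+k-1$ for even $q$ and $N\le 2Q/3+k-1$ for odd $q$. The first bound is exact for $k=3$ over every field of even order, and asymptotically exact for $k=o(Q)$. Both bounds follow from a strengthening of the Astore–Zullo projection bound for arbitrary block profiles. We also disprove their MSRD conjecture, prove it in two ranges, and solve their problem on codes with $q$ full blocks.

## 1. Introduction

Throughout, $q$ is a power of the prime $p$, $m\ge2$, $Q=q^m$, and $\theta(n)=(q^n-1)/(q-1)$.

Let $V$ be a $k$-dimensional $\mathbb F_Q$-space. Let $U_1,\dots,U_t$ be $\mathbb F_q$-subspaces of $V$, called *blocks*, of *ranks* $n_i=\dim_{\mathbb F_q}U_i\in\{1,\dots,m\}$. Put
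$$\mathbf n=(n_1,\dots,n_t),\qquad N=\sum_i n_i,\qquad M=\sum_i\theta(n_i),\qquad \kappa=\min\{k,N-k\}.$$
The blocks form an *MSRD system* of profile $\mathbf n$ and length $N$ if $N\ge k$ and
$$\sum_i\dim_{\mathbb F_q}(U_i\cap\ker c)\le k-1\qquad\text{for all }0\ne c\in V^*.\tag{1}$$
These systems correspond to non-degenerate $\mathbb F_Q$-linear MSRD codes [NSZ]. A system is *classical* if all $n_i=1$. It is then an arc, that is, an MDS code.

### Previous results

Astore and Zullo [AZ, Theorem 6.5] proved the *projection bound*: if $0\le a_i\le n_i$ and $\sum a_i=k-2$, then
$$\tau(\mathbf a):=Q+1-\sum_i\theta(n_i-a_i)\ \ge\ 0.\tag{2}$$
They also proved the following bounds [AZ, Theorem 4.8 and Corollaries 6.10, 6.11, 6.14].

- A non-classical system with $k=3$ has $N\le Q+3-q$. For $\kappa\ge2$, one has $N\le Q+\kappa-q$ if some block has $2\le n_i\le N-\kappa+2$.
- If $\kappa=3$, then $M\le Q+1+q^{\min n_i-1}$.
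- If all $n_i=m$, then $t\le q-1$ for $2\le\kappa\le m$, and $t\le q$ for $\kappa=m+1$. This goes back to [BGR, Theorem VI.12].

They conjecture that $M\le Q+1$ whenever $\kappa\ge4$ [AZ, Conjecture 6.21]. The full-block case is also conjectured in [MP2]. They ask for which $q\ge3$ and $m$ there is a system of dimension $m+1$ with $q$ blocks of rank $m$, and give one for $(q,m)=(3,2)$ [AZ, Problem 6.16 and Theorem 6.18].

Every MSRD code is MDS, so progress on the MDS conjecture also applies. It gives $N\le Q+1$ in these cases:

- $2\le\kappa\le p$ (Ball [Ba]);
- $p=2$ and $\kappa\ge4$ (Chen and Huang [CH], who also cite an independent report by Kumar);
- $p$ odd and $2\le\kappa\le((p-2)Q+6p-10)/(2p-3)$ (Fan [Fa]).

None of these length bounds is smaller than $Q+2-q$.

### New results

**Theorem A (projection bound).** Consider an MSRD system of dimension $k\ge3$. Let $\mathbf a$ be as in (2), with $0<a_1<n_1$.

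1. If $a_1\ge p-1$, which is automatic for even $q$, then
$$\tau(\mathbf a)\ \ge\ \#\{i\ne1:\ n_i-a_i\ge1\}.$$
2. In every characteristic,
$$\tau(\mathbf a)\ \ge\ \tfrac12\,\#\{i\ne1:\ n_i-a_i=1\}.$$

For even $q$ and $k=3$, part 1 is attained by the systems of Section 4. It is also attained by the doubly extended linearized Reed–Solomon codes with $m=2$ [NSZ]. The hypothesis $a_1\ge p-1$ cannot be dropped: the system with $(q,m)=(3,2)$ mentioned above has $\tau=1$ and $t=3$.

**Theorem B (length).** Consider a non-classical MSRD system of dimension $k\ge3$.

1. If $q$ is even, then $N\le Q/2+k-1$.
2. If $q$ is odd, then $N\le 2Q/3+k-1$.
3. If $q$ is odd, $k>p$, and some block has rank at least $p$, then $N\le (Q-1)/2+k-1$.

If $\kappa\ge3$, these statements also hold with $\kappa$ in place of $k$.

Conversely, for every even $q$, every $m\ge2$ and every $3\le k\le Q/2+1$, there is a non-classical MSRD system of dimension $k$ and length $Q/2+2$.

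Thus, for even $q$, the maximum length of a non-classical three-dimensional MSRD code is **exactly $Q/2+2$**. Since $\kappa\le N/2$, part 1 also gives $N\le Q-2$ whenever $\kappa\ge3$. So it improves on [CH] for non-classical systems in every such dimension. Part 2 always improves on $Q+\kappa-q$, and it improves on $Q+1$ when $\kappa<Q/3+2$.

**Theorem C (the MSRD conjecture).**

1. If $q$ is even and $\kappa=3$, then $M\le Q+2$ for every profile.
2. The bound $M\le Q+1$ holds in each of the following cases:
   - (i) $q$ is even, $\kappa\ge3$, $r=\max n_i\ge2$, and $(\kappa-2)q^{r-1}\theta(r)\le Q+1$;
   - (ii) $3\le\kappa\le p$, and at least $\kappa-1$ blocks have rank one.
3. The conjecture is false in general. For $q=2$ and $m=5$, there are MSRD systems with $(\kappa,M)=(4,Q+3)$ and $(5,Q+4)$.

Part 1 is attained by hyperovals and by the triply extended codes of [MP1].

**Theorem D (full blocks).** Suppose an MSRD system of dimension $k\ge3$ has $q-1$ blocks of rank $m$ and a further block of rank at least $k-1$. Then $m=2$, $k=3$ and $q\le3$.

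Consequently, Problem 6.16 of [AZ] has a positive answer only for $(q,m)=(3,2)$. If all $n_i=m$ and $2\le\kappa\le m+1$, then $t\le q-1$, unless $(q,m,k,t)=(3,2,3,3)$.

### Sources of the method

Section 2 extends Segre's lemma of tangents, in the linear form used by Ball [Ba, BL], from points to blocks. Multiplication by $z_1+\dots+z_t$ below plays the role of the inclusion operators in [Ch, Fa].

The constants $1/2$ and $2/3$ also occur in the classical theorems on unique completion of arcs (see [ABS, Section 7]). A block of rank two produces an arc with two different completions, so those theorems offer another route to the leading terms in B(1) and B(2). I know of no earlier use of this observation. That route does not give the general-profile bound A(1), or the constant $1/2$ in odd characteristic.

## 2. A residue identity

### Standard operations

Call a family of vectors, each taken from a specified block, *admissible* if the vectors taken from each block are $\mathbb F_q$-independent. When $N\ge k$, condition (1) is equivalent to:
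$$\text{every admissible family of at most }k\text{ vectors is }\mathbb F_Q\text{-independent.}\tag{3}$$
The following operations produce new MSRD systems. Blocks of rank zero are discarded.

- *Splitting:* replace a block by the summands of a direct sum decomposition of it.
- *Puncturing:* replace blocks by subspaces, keeping the length at least $k$.
- *Shortening:* take the quotient by the $\mathbb F_Q$-span of an admissible family with $a_i$ vectors from $U_i$, where $\sum a_i\le k-2$. The new profile is $\mathbf n-\mathbf a$, and the new dimension is $k-\sum a_i$.
- *Duality:* if $k<N$, there is an MSRD system with the same profile and dimension $N-k$.

The first three follow directly from (3). Duality is due to Martínez-Peñas; see [AZ, Lemma 6.3].

### Differentials on lines

Fix an MSRD system of dimension $k\ge3$ and a determinant on $V$. Regard vectors of $V$ as linear forms on $V^*$, so that products of vectors are polynomials on $V^*$. For an ordered independent family $C$ of $k-1$ vectors, put $c_C=\det(C,\cdot)\in V^*$.

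Let $A$ be an ordered admissible family of $k-2$ vectors, and let $A_i$ be the $\mathbb F_q$-span of its members from $U_i$. Its annihilator defines a projective line $\ell_A\subset\mathbb P(V^*)$. Condition (3) gives the following.

> **(Z)** A vector $v\in U_i\setminus A_i$ has exactly one zero on $\ell_A$, the rational point $c_{(A,v)}$. Two such vectors have the same zero only if they come from the same block $U_i$ and are $\mathbb F_q$-proportional modulo $A_i$.

Choose $x,y\in V$ with $\det(A,x,y)=1$. They are homogeneous coordinates on $\ell_A$. Put
$$D_A=xy^Q-x^Qy,\qquad \Omega_A=y\,dx-x\,dy.$$
Both are $\mathrm{SL}_2(\mathbb F_Q)$-invariant, so they do not depend on the choice of $x,y$. Reordering $A$ multiplies both by the same sign.

If $G$ is a homogeneous rational function on $\ell_A$ of degree $-j(Q+1)-2$, then $GD_A^j\Omega_A$ is a rational differential on $\ell_A$. Its residues sum to zero. We use two further facts.

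> **(R1)** If $G$ has a pole of order at most $j$ at a rational point, then $GD_A^j\Omega_A$ is regular there.
>
> **(R2)** If $G=G_0/u^{j+1}$, with $u\in V\setminus\langle A\rangle_{\mathbb F_Q}$ and $G_0$ regular at $c_{(A,u)}$, then the residue there is $G_0(c_{(A,u)})$.

The first holds because $D_A$ vanishes at every rational point. For the second, take $x=u$. Then $c_{(A,u)}$ has coordinates $(0,1)$, and in the chart $y=1$ we have $D_A=x-x^Q$ and $\Omega_A=dx$.

### Three roles for a block

For an $\mathbb F_q$-subspace $W\subseteq V$, let $\Delta(W)$ be the product of one chosen generator of each one-dimensional $\mathbb F_q$-subspace of $W$. It has degree $\theta(\dim W)$, and $\Delta(0)=1$.

We give each block $U$, of rank $n$, one of three roles. A role specifies an integer $\delta$ and a set of *states*, which are $\mathbb F_q$-independent sequences in $U$. It assigns to each state $X$ a rational function $G_X$ of degree $2|X|-\delta$.

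**Passive.** The only state is $\emptyset$. Put $G_\emptyset=1/\Delta(U)$ and $\delta=\theta(n)$.

**Active.** Choose a hyperplane $W$ of $U$ and a coset $E\ne W$ of $W$ in $U$. The states are $\emptyset$ and $(u)$ for $u\in E$. Put
$$G_\emptyset=\frac{\Delta(W)^{q-2}}{\prod_{u\in E}u^2},\qquad G_{(u)}=\frac1{\Delta(W)^q},\qquad \delta=\theta(n)+1.$$

**Chain** (only if $n\ge k-1$). Choose independent $b_1,\dots,b_{k-1}\in U$. The states are $X_a=(b_1,\dots,b_a)$ for $0\le a\le k-1$. For each one-dimensional subspace of $U/\langle X_{k-2}\rangle_{\mathbb F_q}$, other than the one generated by $b_{k-1}$, lift a generator to $U$. Let $T$ be the product of these lifts. Put
$$G_{X_a}=\frac1{T\,b_{a+1}^2\prod_{l=a+2}^{k-1}b_l(b_l+b_{l-1})}\quad(a\le k-2),\qquad G_{X_{k-1}}=\frac1T,$$
and $\delta=\theta(n-k+2)+1+2(k-2)$.

These functions have the following properties. Spans and proportionality are over $\mathbb F_q$.

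- **(P1)** The numerator and denominator of $G_X$ are products of vectors of $U\setminus\langle X\rangle$.
- **(P2)** If $(X,u)$ is a state, then $u$ occurs exactly twice in the denominator of $G_X$, and no other factor is proportional to $u$ modulo $\langle X\rangle$. Moreover $u^2G_X=G_{(X,u)}$ on the hyperplane $u=0$.
- **(P3)** The factors of the denominator not covered by (P2) are pairwise non-proportional modulo $\langle X\rangle$, except when $X$ is a non-empty state of an active block.

All three can be read off the formulas. For (P2) in the active case, note that on $u=0$,
$$\prod_{u'\in E\setminus\{u\}}u'=\prod_{0\ne w\in W}w=\pm\Delta(W)^{q-1}.$$

A *configuration* is a choice of one state for each block. It is an admissible family. Its *type* is the vector of the lengths of its states, and its *size* is the sum of these lengths.

Let $l_i=0$, $1$ or $k-1$ according as $U_i$ is passive, active or a chain. Put
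$$R=\mathbb F_Q[z_1,\dots,z_t]/(z_1^{l_1+1},\dots,z_t^{l_t+1}).$$

**Proposition 1.** Suppose that
$$\sum_i\delta_i-2(k-2)\ge Q+3.\tag{4}$$
Let $\mathbf b$ be a type of size $k-1$ that belongs to exactly one configuration. Then $z^{\mathbf b}$ is not divisible by $z_1+\dots+z_t$ in $R$.

*Proof.* Let $C_0$ be the configuration of type $\mathbf b$. Choose a form $H$ of degree $\sum\delta_i-2(k-2)-(Q+3)$ with $H(c_{C_0})\ne0$, for instance a power of a linear form. For a configuration $A$, let $G_A$ be $H$ times the product of the functions attached to its states.

If $C$ has size $k-1$, put $\beta(C)=G_C(c_C)$. By (P1) and (3), this value is defined and $\beta(C_0)\ne0$. It does not depend on the ordering of $C$, because $G_C$ has degree $-(Q+1)$ and $(-1)^{Q+1}=1$ in $\mathbb F_Q$.

Define a linear functional $\Lambda$ on the degree $k-1$ part of $R$ by
$$\Lambda(z^{\mathbf c})=\sum_{C\text{ of type }\mathbf c}\beta(C).$$
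Then $\Lambda(z^{\mathbf b})\ne0$. It therefore suffices to prove
$$\Lambda\bigl(z^{\mathbf a}(z_1+\dots+z_t)\bigr)=0\tag{5}$$
for every type $\mathbf a$ of size $k-2$.

For $A$ of type $\mathbf a$, the function $G_A$ has degree $-(Q+3)$. So $\omega_A=G_AD_A\Omega_A$ is a differential on $\ell_A$, and it does not depend on the ordering of $A$. By (Z), (R1) and (P1)–(P3), its possible poles are of two kinds.

(a) The points $c_C$, where the configuration $C$ arises by appending one vector to a state of $A$. By (P2) and (R2), the residue is $\beta(C)$.

(b) The zeros of the factors $w$ of $\Delta(W)$, for an active block in a non-empty state.

We claim that the residues of kind (b) cancel when summed over all $A$ of type $\mathbf a$. Fix the active block, a factor $w$ of $\Delta(W)$, and a coset $u+\mathbb F_qw\subseteq E$. Fix also the states of all other blocks, which form a family $A'$ of size $k-3$. Consider the $q$ configurations
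$$A_\lambda=(A',u+\lambda w),\qquad\lambda\in\mathbb F_q.$$
Choose $y$ with $\det(A',u,w,y)=1$. Then $u,w$ are affine coordinates in the chart $y=1$ of the projective plane annihilated by $A'$.

The function $G_{A_\lambda}$ does not depend on $\lambda$. By (3), on this plane it equals $K(u,w)/w^q$ with $K$ regular at the origin. The line $\ell_{A_\lambda}$ is $u=-\lambda w$, and $\det(A_\lambda,w,y)=1$. Hence
$$\omega_{A_\lambda}=K(-\lambda w,w)\,\frac{w-w^Q}{w^q}\,dw.$$
The residue at $w=0$ is the coefficient of $w^{q-2}$ in $K(-\lambda w,w)$. This is a polynomial in $\lambda$ of degree at most $q-2$, so its sum over $\mathbb F_q$ is zero. These groups of $q$ residues partition the residues of kind (b), which proves the claim.

Now sum the residue theorem over all $A$ of type $\mathbf a$. Each configuration of type $\mathbf a+\mathbf e_i$ arises from exactly one such $A$. So the residues of kind (a) add up to the left side of (5), which is therefore zero. ∎

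## 3. Proof of Theorem A

**Part 1.** Shorten by $\mathbf a-(p-1)\mathbf e_1$. This changes neither side of the claimed inequality. We may thus assume that
$$k=p+1,\qquad \mathbf a=(p-1)\mathbf e_1,\qquad n_1\ge p,$$
and we must show that $\tau\ge t-1$.

Make $U_1$ a chain and all other blocks active. Then
$$\sum_i\delta_i-2(k-2)=\sum_i\bigl(\theta(n_i-a_i)+1\bigr)=Q+1-\tau+t.$$
If $\tau\le t-2$, then (4) holds. There is exactly one configuration of type $p\,\mathbf e_1$. But $z_i^2=0$ for $i\ge2$, so in $R$ we have
$$z_1^p=(z_1+\dots+z_t)^p.$$
This contradicts Proposition 1.

**Part 2.** Shorten by $\mathbf a-\mathbf e_1$, so that $k=3$ and $\mathbf a=\mathbf e_1$. Take $b_1,b_2\in U_1$ and $T$ as in the chain role. Let $u_1,\dots,u_s$ generate the blocks of rank one. Let $\Pi$ be the product of the $\Delta(U_i)$ with $i\ne1$ and $n_i\ge2$. Then $\deg(T\Pi)=Q-\tau-s$.

Suppose that $s>2\tau$. Choose a form $H$ of degree $s-2\tau-1$ with $H(c_{(b_1,b_2)})\ne0$, and put
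$$G=\frac{H}{b_1^3\,b_2^2\,(b_1+b_2)\,(u_1\cdots u_s)^3\,(T\Pi)^2}.$$
It has degree $-(2Q+7)$. For $u\in S=\{b_1,u_1,\dots,u_s\}$, we obtain a differential
$$\omega_u=(u^3G)\,D_{(u)}^2\,\Omega_{(u)}\quad\text{on }\ell_{(u)}.$$
By (Z) and (R1), the only possible poles are the following.

- For distinct $u,v\in S$, the differential $\omega_u$ has residue $(u^3v^3G)(c_{(u,v)})$ at $c_{(u,v)}$. The function $u^3v^3G$ has odd degree, and $c_{(v,u)}=-c_{(u,v)}$. So this residue cancels the corresponding residue of $\omega_v$.
- On $\ell_{(b_1)}$, the factor $b_2^2(b_1+b_2)$ becomes $b_2^3$. By (R2), $\omega_{b_1}$ has a non-zero residue at $c_{(b_1,b_2)}$.

The sum of all residues of all the $\omega_u$ is therefore non-zero. This contradicts the residue theorem. ∎

## 4. Proof of Theorem B

**Upper bounds.** Put $r=2$ in parts 1 and 2, and $r=p$ in part 3. Split the system so that its profile is $(r,1,\dots,1)$. Take $a_1=r-1$, take $a_i=1$ for $k-1-r$ blocks of rank one, and take $a_i=0$ otherwise.

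Exactly $d=N-k+1$ indices $i\ne1$ have $n_i-a_i=1$, and $\tau(\mathbf a)=Q-d$. In parts 1 and 3, Theorem A(1) gives $Q-d\ge d$. In part 2, Theorem A(2) gives $Q-d\ge d/2$. These are the stated bounds. The versions with $\kappa$ follow by duality.

**Constructions.** We adapt the subgroup constructions of MDS codes in [RL] and [BPR]. Let $V^*$ be the space of polynomials $f=\sum_{i<k}f_iX^i$ over $\mathbb F_Q$, and let $K\subseteq\mathbb F_Q$. For each $x\in K$, take the block of rank one generated by $f\mapsto f(x)$. Add one block of rank two, generated by $f\mapsto f_{k-1}$ and a second functional $\psi$.

The length is $|K|+2$. Condition (1) holds provided that every $f\ne0$ satisfies:

- (α) if $f_{k-1}=\psi(f)=0$, then $f$ has at most $k-3$ roots in $K$;
- (β) if $f$ has $k-1$ distinct roots in $K$, then $\psi(f)/f_{k-1}\notin\mathbb F_q$.

Let $q$ be even. Choose an additive subgroup $K$ of index two that contains $\mathbb F_q$, and choose $\eta\notin K$. Put $\psi(f)=f_{k-2}+\eta f_{k-1}$. In (α), we have $\deg f\le k-3$. In (β), the ratio is $\eta$ plus the sum of the roots, so it lies outside $K$ and hence outside $\mathbb F_q$. This gives length $Q/2+2$. ∎

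For odd $q$, the same scheme gives two lower bounds.

- Let $m$ be even and $3\le k\le(Q+1)/2$. Take for $K$ the non-zero squares, and put $\psi(f)=\eta f_0$ with $\eta$ a non-square. In (α), $f/X$ has degree at most $k-3$. In (β), the ratio is a non-square, whereas every element of $\mathbb F_q$ is a square in $\mathbb F_Q$. The length is $(Q+3)/2$.
- Let $k=3$ and let $m$ be arbitrary. Let $K$ consist of $0$ and one coset from each pair $\pm(x+\mathbb F_q)$ with $x\notin\mathbb F_q$. Put $\psi(f)=f_1$. In (α), $f$ is constant. Condition (β) holds because no two distinct elements of $K$ have their sum in $\mathbb F_q$. The length is $(Q-q)/2+3$.

## 5. Proof of Theorem C

In parts 1 and 2, we may assume $k=\kappa$ by duality.

**Part 1.** Suppose $x=M-Q\ge3$. Then $t\ge2$, since $\theta(m)<Q$. If some $n_i=1$, then (2) with $\mathbf a=\mathbf e_i$ gives $x\le2$. So $r=\min n_i\ge2$.

Theorem A(1), applied to a block of rank $r$, gives
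$$x+t\le q^{r-1}+2.\tag{6}$$
The number $(q-1)x+t=\sum_iq^{n_i}-(q-1)Q$ is a positive multiple of $q^r$. Using (6) and $t\ge2$, we get
$$q^r\le(q-1)x+t\le(q-1)q^{r-1}+2.$$
Hence $q^{r-1}\le2$, and (6) gives $x+t\le4$. This contradicts $x\ge3$ and $t\ge2$.

**Part 2(i).** Put $\Theta(0)=0$ and $\Theta(n)=\theta(n)+1$ for $n\ge1$. Order the blocks so that $n_1=r$, and choose any $\mathbf a$ as in Theorem A. Part 1 of that theorem reads
$$\sum_i\Theta(n_i-a_i)\le Q+2.$$
Since $\Theta(n)-\Theta(n-1)\le q^{r-1}$ for $1\le n\le r$, it follows that
$$M+t\le Q+2+(k-2)q^{r-1}.$$
If $M\ge Q+2$, then $t\le(k-2)q^{r-1}$. The hypothesis then gives $M\le t\,\theta(r)\le Q+1$, a contradiction.

**Part 2(ii).** Let $U_1,\dots,U_{k-1}$ have rank one, and suppose $M\ge Q+2$. Then $t\ge2k-3$. Otherwise, since $k\le q$, we would have
$$M\le k-1+(k-3)\theta(m)<(q-2)\theta(m)<Q.$$
Make the first $2k-3$ blocks active and the others passive. Then $\sum\delta_i-2(k-2)=M+1$, so (4) holds.

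Put $X=z_1+\dots+z_{k-1}$ and $Y=z_k+\dots+z_{2k-3}$. In $R$ we have $Y^{k-1}=0$, and so
$$(k-1)!\,z_1\cdots z_{k-1}=X^{k-1}-(-Y)^{k-1}.$$
The right side is divisible by $X+Y=z_1+\dots+z_t$, and $(k-1)!\ne0$ because $k\le p$. But the monomial $z_1\cdots z_{k-1}$ corresponds to exactly one configuration. This contradicts Proposition 1.

**Part 3.** We use a multiple extension, in the sense of [MP1], of a Gabidulin code. Let $q=2$, $Q=32$ and $k\in\{4,5\}$. Let $V^*$ be the space of maps
$$f(x)=\sum_{i<k}f_ix^{2^i}$$
on $\mathbb F_{32}$. Take one block of rank five, consisting of the evaluations $f\mapsto f(x)$ for $x\in\mathbb F_{32}$. Add the $k$ blocks of rank one generated by $f\mapsto f_i$.

Condition (1) says that $\dim_{\mathbb F_2}\ker f\le w-1$ whenever $f$ has exactly $w\ge1$ non-zero coefficients.

Every non-empty subset of $\mathbb Z/5\mathbb Z$ is an arithmetic progression. This is clear for sizes $1,2,4,5$, and the complement of $\{a,a+d\}$ is $\{a+2d,a+3d,a+4d\}$. Hence $f(x)=g(x^{2^a})$ for some $a$, where
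$$g(X)=\sum_{j<w}g_jX^{2^{dj}},\qquad 1\le d\le4.$$
The roots of $g$ in the algebraic closure form an $\mathbb F_{2^d}$-space of dimension at most $w-1$. Since $\gcd(d,5)=1$, elements of $\mathbb F_{32}$ that are independent over $\mathbb F_2$ remain independent over $\mathbb F_{2^d}$. So $\dim_{\mathbb F_2}\ker f\le w-1$.

The system is therefore MSRD, with $N=k+5$, $\kappa=k$ and $M=31+k$. ∎

## 6. Proof of Theorem D

We first classify the two-dimensional systems with $q-1$ full blocks. For $q=2$, the next lemma is Payne's theorem on translation ovals [Pa], and the use of principal minors goes back to that setting. For $m=2$, it is the theorem of Thas and Orr that flocks of an elliptic quadric are linear.

**Lemma 2.** Let $f_1,\dots,f_{q-1}$ be $\mathbb F_q$-linear maps of $\mathbb F_Q$ such that
$$\sum_j\dim_{\mathbb F_q}\ker(y\cdot\mathrm{id}-f_j)\le1\qquad\text{for all }y\in\mathbb F_Q.$$
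Then there is $b\in\mathbb F_Q$ such that $f_j(x)=bx+\gamma_jx^{q^{s_j}}$ for every $j$, with $\gamma_j\ne0$ and $0<s_j<m$.

*Proof.* The sets $\{f_j(x)/x:x\ne0\}$ are disjoint, and each has $\theta(m)$ elements. Together they miss exactly one element $b$ of $\mathbb F_Q$. After subtracting $bx$ from every $f_j$, we may assume that they partition $\mathbb F_Q^*$.

Write $f_j(x)=\sum_s\alpha_{j,s}x^{q^s}$, with indices modulo $m$. Let $B_j=(\alpha_{j,s-r}^{q^r})_{0\le r,s<m}$ be its Dickson matrix, and put
$$P_j(Y_0,\dots,Y_{m-1})=\det\bigl(\operatorname{diag}(Y_0,\dots,Y_{m-1})-B_j\bigr).$$
The polynomial $P_j(Y,Y^q,\dots,Y^{q^{m-1}})$ is monic of degree $\theta(m)$. It vanishes at $Y=f_j(x)/x$, because the matrix then annihilates the vector $(x^{q^s})_s$. Hence the product of these $q-1$ polynomials is $Y^{Q-1}-1$.

The product $\prod_jP_j$ has degree at most $q-1$ in each variable. By uniqueness of base-$q$ expansions, the substitution $Y_r\mapsto Y^{q^r}$ is injective on such polynomials. Therefore
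$$\prod_jP_j=(Y_0\cdots Y_{m-1})^{q-1}-1=\prod_{\lambda\in\mathbb F_q^*}(Y_0\cdots Y_{m-1}-\lambda).$$
The factors on the right are irreducible, so $P_j=Y_0\cdots Y_{m-1}-\lambda_j$ with $\lambda_j\ne0$. Thus $\det B_j\ne0$, while all principal minors of $B_j$ of orders $1,\dots,m-1$ vanish.

Consider the directed graph whose arcs are the positions of the non-zero entries of $B_j$. Since $\det B_j\ne0$, it has a directed cycle, counting loops as cycles. A shortest cycle has no further arc among its vertices, so the principal minor on those vertices is non-zero. This cycle therefore has length $m$ and is the whole graph. In particular, the first row of $B_j$ has exactly one non-zero entry, and that entry is off the diagonal. ∎

*Proof of Theorem D.* By puncturing and shortening, we obtain a three-dimensional MSRD system with a block $U_0=\langle b_1,b_2\rangle_{\mathbb F_q}$ of rank two and blocks $U_1,\dots,U_{q-1}$ of rank $m$. Choose a basis $c_0,c_1,c_2$ of $V^*$ with $c_0(U_0)=0$ and with $c_1,c_2$ dual to $b_1,b_2$.

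By (1), $c_0$ is injective on each $U_j$ with $j\ge1$, so it identifies $U_j$ with $\mathbb F_Q$. Each $c\in V^*$ then restricts to an $\mathbb F_q$-linear map $f_{j,c}$ of $\mathbb F_Q$. This map depends $\mathbb F_Q$-linearly on $c$, and $f_{j,c_0}=\mathrm{id}$.

Let $c\in\{c_1,c_2,c_1+c_2\}$. For every $y$, the functional $yc_0-c$ has a one-dimensional kernel on $U_0$. So by (1), Lemma 2 applies to the maps $f_{j,c}$.

After subtracting multiples of $c_0$ from $c_1$ and $c_2$, all the maps $f_{j,c_1}$ and $f_{j,c_2}$ are non-zero monomials $\gamma x^{q^s}$ with $0<s<m$. Lemma 2 for $c_1+c_2$ shows that, for each $j$, the two exponents agree. Hence some non-zero $d_j\in\langle c_1,c_2\rangle$ vanishes on $U_j$. By (1), this forces $m=2$. The original dimension satisfies $k-1\le m$, so $k=3$.

Now all $q$ blocks have rank two. Put $d_0=c_0$. Each $d_j$ spans the annihilator of $U_j$, and by (1) no two of them are proportional. We have shown that $d_1,\dots,d_{q-1}$ lie in a two-dimensional subspace that does not contain $d_0$.

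Suppose $q\ge4$. Then $d_0\notin\langle d_1,d_2\rangle$. The same argument, with $U_3$ in the role of $U_0$, puts $d_0,d_1,d_2$ in one two-dimensional subspace. This is a contradiction, so $q\le3$. The answer to Problem 6.16 of [AZ] is the case $k=m+1$.

For the last assertion, suppose that all $n_i=m$, that $t\ge q$, and, by duality, that $k=\kappa\le m+1$. The case $k=2$ contradicts (2), because $q\,\theta(m)>Q+1$. So $m=2$, $\kappa=3$ and $q\le3$. Now (2) gives $t\le q$, while $2t=N\ge2\kappa=6$. Hence $t=q=3$ and $N=6$, so the system and its dual both have dimension three. ∎

## 7. What remains open

For even $q$ and $\kappa\ge4$, Theorem B leaves a gap of $\kappa-3$ between the upper bound and the construction. For odd $q$ and $k=3$, the leading constant of the maximum non-classical length lies between $1/2$ and $2/3$, and we have not determined it. The counterexamples in Theorem C have blocks of rank one, so the conjecture $t\le q-1$ for full blocks remains open for $\kappa\ge m+2$.
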